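\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Co}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\G}{{\cal G}}
\newcommand{\K}{{\cal K}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Wo}{\mathring W}

\begin{document}
\title{The range of exponents for weak solutions of the Navier-Stokes system in polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the class $W^{1,s}$, $s<2$, of mixed boundary value problems for the stationary Navier-Stokes system in a polyhedral domain are studied. Under a condition on the linearized problem, the regularity theorems of Maz'ya and Rossmann are extended from $s=2$ to $s>3/2$. For $s=3/2$, they remain true if only Dirichlet and slip conditions occur, and they fail if the normal stress is prescribed on a plane face. The Dirichlet problem in a Lipschitz polyhedron is shown to be solvable for all data in the whole range of the linear theory, including $s<3/2$. For a convex polyhedron, this range is $1<s<\infty$.
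\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The velocity $u$ and the pressure $p$ of a steady flow with viscosity 1 satisfy the system
\begin{equation}\label{NS}
-\Delta u+(u\cdot\nabla)\,u+\nabla p=f,\qquad -\nabla\cdot u=g .
\end{equation}
We consider it in a three-dimensional domain $\G$ of polyhedral type. On each face, one of the following quantities or pairs of quantities is given:
\begin{itemize}
\item[(i)] the velocity $u$,
\item[(ii)] the tangential velocity $u_\tau$ and the normal stress $-p+2\varepsilon_{n,n}(u)$,
\item[(iii)] the normal velocity $u_n$ and the tangential stress $2\varepsilon_{n,\tau}(u)$,
\item[(iv)] the stress vector $-pn+2\varepsilon(u)\,n$.
\end{itemize}
Here $\varepsilon(u)$ is the symmetric part of $\nabla u$, and $n$ is the outward normal.

Maz'ya and Rossmann \cite{MR} proved regularity theorems in weighted Sobolev and H\"older spaces for solutions which are known to lie in $W^{1,2}(\G)^3\times L_2(\G)$. They also showed that the Dirichlet problem has a solution in $W^{1,s}(\G)^3\times L_s(\G)$ if $3/2<s<3$ and the data are small. Their conditions on the weights are sharp. In the present paper, we determine how far the assumption $u\in W^{1,2}$ can be weakened in the scale $W^{1,s}$. We also remove both the smallness condition and the bound $s>3/2$ from the existence theorem.

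Our assumption on the domain is the spectral condition $(A_s)$ of Section 1.2, which makes the linearized problem well posed in $W^{1,s}$. For the Dirichlet problem in a polyhedron, it holds for $s>s_0$, where $s_0<3/2$. If the polyhedron is convex, then $s_0=1$. The main results are the following.
\begin{itemize}
\item Let $(A_s)$ hold and $s>3/2$. Then every solution in $W^{1,s}(\G)^3\times L_s(\G)$ with data of finite energy belongs to $W^{1,2}(\G)^3\times L_2(\G)$. Hence all regularity theorems of \cite{MR} apply to it. If only the conditions (i) and (iii) occur, the same is true for $s=3/2$ (Theorem \ref{t1}).
\item If (ii) or (iv) is prescribed on a plane face, then this assertion is false for $s=3/2$. When rigid motions are excluded, even the problem with zero data has singular solutions which are arbitrarily small in $W^{1,3/2}\subset L_3$. Their singular set on this face can be any nonempty closed set (Theorem \ref{t2}).
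\item The Dirichlet problem in a Lipschitz polyhedron has a solution in $\Wo^{1,s}(\G)^3\times L_s(\G)$ for {\em every} $f\in W^{-1,s}(\G)^3$ and every $s$ between $s_0$ and its conjugate exponent. For $s<3/2$, this solution satisfies
\[
\|u\|_{W^{1,s}}+\|u\|^2_{L_{2s}}+\|p\|_{L_s}\le c\,\big(1+\|f\|_{W^{-1,s}}\big)
\]
(Theorem \ref{t4} and Corollary \ref{c4}). In particular, $f$ may be any finite measure.
\end{itemize}
The proof of the last result also shows that the regularity assertion fails for $s<3/2$ under all boundary conditions. We do not prove solvability for $s<3/2$ under the conditions (ii)--(iv).

For the Dirichlet problem, large solutions in the scaling invariant class $L_3$ were studied by Maru\v{s}i\'c-Paloka \cite{MP}, Kim \cite{Kim} and, in Lipschitz domains, by Choe and Kim \cite{CK}. Section 1 adapts their device of splitting off a small rough part. The second result shows that the $L_3$ regularity criterion of this theory depends on the boundary condition. The singular solutions resemble those of Aviles \cite{Av} and Pacard \cite{Pa} for the equation $-\Delta u=u^{n/(n-2)}$.

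For $s<3/2$, the convective term is not controlled by the norm in $W^{1,s}$. A theory for all $s\in(1,\infty)$ is known for generalized Stokes systems without this term \cite{BBS}. By convex integration, Cheskidov and Luo \cite{CL} obtained stationary $L_2$ solutions on the three-dimensional torus for smooth forces, and Zhao \cite{Zh} obtained compactly supported $L_2$ solutions. We are not aware of an earlier existence theorem for general $f\in W^{-1,s}$, $s<3/2$, even when $f$ is small.

The paper has four sections. Section 1 deals with $s\ge3/2$, and Section 2 with the counterexamples for $s=3/2$. In Section 3, we construct an auxiliary solution in $\R^3$ which consists of two opposite jets. It was suggested by Schneider's formal analysis \cite{Sch} of the slow decay of the momentum flux in a round jet. In Section 4, small copies of this solution are used to cancel a given stress. The successive reduction of a residual stress is an idea from convex integration \cite{DS}.

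We write $s'=s/(s-1)$, $\|\cdot\|_s$ for the norm in $L_s$, $B_\rho$ for the ball $|x|<\rho$, and $\jx=(1+|x|^2)^{1/2}$.

\section{Regularity and existence of weak solutions for $s\ge3/2$}

\subsection{Formulation of the problem}

Let $\G$ be a bounded domain of polyhedral type in the sense of \cite[Section 1.1]{MR}, with faces $\Gamma_j$ and edges $M_k$. Near its edges and vertices, $\G$ is diffeomorphic to dihedra and polyhedral cones. We put $S_ju=u$, $u_\tau$, $u_n$ or $0$ according as (i), (ii), (iii) or (iv) is prescribed on $\Gamma_j$, and
\[
V_s=\{v\in W^{1,s}(\G)^3:\ S_jv=0\mbox{ on }\Gamma_j\mbox{ for all }j\},\qquad X_s=V_s\times L_s(\G).
\]
The set of rigid motions in $V_2$ is denoted by $L_V$, and $b(u,v)=2\int_\G\varepsilon(u):\varepsilon(v)\,dx$.

Let $3/2\le s\le2$. A pair $(u,p)\in W^{1,s}(\G)^3\times L_s(\G)$ is a {\em weak solution} if
\begin{gather}
b(u,v)+\int_\G\big((u\cdot\nabla)u\big)\cdot v\,dx-\int_\G p\,\nabla\cdot v\,dx=F(v)\quad\mbox{for all bounded }v\in V_{s'},\label{w1}\\
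-\nabla\cdot u=g\ \mbox{ in }\G,\qquad S_ju=h_j\ \mbox{ on }\Gamma_j.\label{w2}
\end{gather}
The convective term is integrable because $W^{1,3/2}\subset L_3$. We say that the data have {\em finite energy} if $F\in V_2^*$, $g\in L_2(\G)$ and $h_j=S_jw$ for some $w\in W^{1,2}(\G)^3$. This is necessary for the existence of a solution with $s=2$.

The truncation $v/\max(1,|v|/k)$ preserves the boundary conditions, so bounded fields are dense in every $V_t$. For $t\le2$, the edges have zero capacity. Hence smooth fields vanishing near the edges are dense in $V_t$. In particular, our definition agrees with that of \cite{MR} for $s=2$.

\subsection{The linearized problem}

Let ${\mathfrak A}_j(\lambda)$ be the operator pencils of the Stokes problem at the vertices, and let $\mu_k$ be the exponents of the edges, both as defined in \cite[Section 3.1]{MR}. For $1<s<2$, we introduce the condition
\begin{itemize}
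\item[$(A_s)$] The pencils ${\mathfrak A}_j(\lambda)$ have no eigenvalues in the strip $-1/2\le{\rm Re}\,\lambda\le3/s-2$, and $\mu_k>2/s-1$ for all $k$.
\end{itemize}
It implies $(A_t)$ for $s\le t<2$. We use two results of \cite{MR}.
\begin{itemize}
\item[(a)] (Theorem 1.1 there.) The linear problem with $h_j=0$ is solvable in $X_2$ if and only if $F$ vanishes on $L_V$ and, in the case when only (i) and (iii) occur, $\int_\G g\,dx=0$. The velocity is unique up to $L_V$. The pressure is unique up to a constant in the case just named, and unique otherwise.
\item[(b)] (Theorems 3.1 and 3.5 there, with zero weights.) Let $(A_s)$ hold, and let $F\in V_s^*$, $g\in L_{s'}(\G)$, $h_j=0$. Then every solution in $X_2$ of the linear or the nonlinear problem belongs to $X_{s'}$.
\end{itemize}
In order to avoid kernels, we work with the symmetric form
\[
{\cal B}(u,p;v,q)=b(u,v)+\int_\G(u\cdot v-p\,\nabla\cdot v-q\,\nabla\cdot u)\,dx-\int_\G p\,dx\int_\G q\,dx .
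\]

\begin{Le}\label{l11}
If $(A_s)$ holds, then ${\cal B}$ defines an isomorphism $X_t\to X_{t'}^*$ for $s\le t\le2$.
\end{Le}

P r o o f. For $t=2$, the operator is a compact perturbation of the one in (a), so it is Fredholm of index zero. Let $(u,p)$ be in its kernel. The test pair $(u,-p)$ gives $u=0$ and $\int p\,dx=0$. Then $\nabla p=0$, and hence $p=0$.

For $t<2$, we have $L_6(\G)^3\subset V_t^*$. Thus (b) and the density of $X_2$ in $X_t$ show that ${\cal B}:X_{t'}\to X_t^*$ is bijective. It remains to pass to the adjoint operator. \hfill$\Box$

\subsection{The nonlinear problem}

\begin{Th}\label{t1}
Let $3/2\le s<2$, and let $(A_s)$ hold. If $s=3/2$, suppose that only the conditions {\rm(i)} and {\rm(iii)} occur. Then every weak solution $(u,p)\in W^{1,s}(\G)^3\times L_s(\G)$ with data of finite energy belongs to $W^{1,2}(\G)^3\times L_2(\G)$. Consequently, Theorems {\rm3.5--3.8} of {\rm\cite{MR}} are valid for such solutions.
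\end{Th}

P r o o f. Let $w\in W^{1,2}(\G)^3$ be an extension of the data $h_j$.

1) Suppose that $(u-w,p)\in X_t$, where $s\le t<2$ and $t>3/2$. Then $(u\cdot\nabla)u\in L_m$ with $1/m=2/t-1/3$. By Sobolev's theorem, ${\cal B}(u-w,p;\cdot)$ is continuous on $X_{t_1'}$, where $1/t_1=\max(2/t-2/3,1/2)$. Existence in $X_{t_1}$ and uniqueness in $X_t$ imply $(u-w,p)\in X_{t_1}$. Each such step doubles $2/3-1/t$, until $t=2$ is reached.

2) Let $s=3/2$. Then $u_n=w_n\in L_4(\partial\G)$. For bounded $v\in V_3$, the field $(u\cdot v)\,u$ belongs to $W^{1,1}$, and therefore
\[
\int_\G\big((u\cdot\nabla)u\big)\cdot v\,dx=-\int_\G\big((u\cdot\nabla)v\big)\cdot u\,dx+\int_\G g\,u\cdot v\,dx+\int_{\partial\G}w_n\,u\cdot v\,dS .
\]
Since $u\in L_3(\G)$ and $u\in L_2(\partial\G)$, we have $gu\in L_{6/5}(\G)$ and $w_nu\in L_{4/3}(\partial\G)$. So the last two terms are continuous on $V_2$. We write $u=a+a'$, where $\|a\|_3$ is small and $a'$ is bounded. Then $\tilde u=u-w$ satisfies
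\begin{equation}\label{e13}
{\cal B}(\tilde u,p;v,q)-\int_\G\big((a\cdot\nabla)v\big)\cdot\tilde u\,dx=\Psi(v,q)
\end{equation}
with some $\Psi\in X_2^*$. By density, this holds for all $(v,q)\in X_3$. For $t=3/2$ and $t=2$, the integral in (\ref{e13}) defines an operator $X_t\to X_{t'}^*$ of norm at most $c\|a\|_3$. Hence the linear equation (\ref{e13}) is uniquely solvable in both spaces, and $(\tilde u,p)\in X_2$. \hfill$\Box$

\begin{Th}\label{t12}
Let $3/2\le s<2$, and let $(A_s)$ hold. Suppose that only {\rm(i)} and {\rm(iii)} occur and that $L_V=\{0\}$. Then the problem with $g=0$, $h_j=0$ has a weak solution in $X_s$ for every $F\in V_{s'}^*$.
\end{Th}

P r o o f. Let $F=F_1+F_2$, where $F_1$ is small in $V_{s'}^*$ and $F_2\in V_2^*$. Since $W^{1,s}\subset L_{2s}$, the contraction principle gives a small solution $(a,\pi)\in X_s$ of
\[
{\cal B}(a,\pi;v,q)-\int_\G a\otimes a:\nabla v\,dx=F_1(v).
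\]
The divergence of $a$ is constant, and it vanishes because $a_n=0$. It remains to find a solenoidal $w\in V_2$ such that
\[
b(w,v)-\int_\G(w\otimes w+a\otimes w+w\otimes a):\nabla v\,dx=F_2(v)+\int_\G a\cdot v\,dx
\]
for all solenoidal $v\in V_2$. For $v=w$, the cubic term vanishes. By Korn's inequality and the smallness of $\|a\|_3$, the left-hand side is then at least $c\|w\|^2_{W^{1,2}}$. Thus Galerkin's method yields $w$, and (a) yields a corresponding pressure $q\in L_2(\G)$. The solution is $(a+w,\pi+q)$. \hfill$\Box$

\section{Singular solutions in the limit case $s=3/2$}

\subsection{A singular solution in a half-ball}

Let $G(x,y)$ be the velocity part of Green's matrix for the Stokes system in the half-space $x_3>0$ with condition (ii) or (iv). It is obtained by reflection in the first case, and it is Mindlin's solution \cite{Mi} with Poisson ratio $1/2$ in the second. Its derivatives of order $k\ge0$ are $O(|x-y|^{-1-k})$, and the corresponding pressure is $O(|x-y|^{-2})$. In both cases,
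\[
\Phi(x):=G(x,0)\,e_3=\frac1{4\pi}\Big(\frac{e_3}{|x|}+\frac{x_3\,x}{|x|^3}\Big).
\]
We integrate $\dv(\Phi_3\Phi)$ over the half-shell $1<|x|<2$, $x_3>0$. The fluxes through the two hemispheres cancel, and the flat part of the boundary gives
\begin{equation}\label{e21}
\int_{|x|=1,\ x_3>0}(\Phi\cdot\nabla)\Phi_3\,dS=-\frac1{8\pi}.
\end{equation}
Let $B^+=B_1\cap\{x_3>0\}$ and $t=t(x)=T+\log(1/|x|)$.

\begin{Le}\label{l21}
For all large $T$, there is a solution of {\rm(\ref{NS})} in $B^+$ with $f=0$, $g=0$ and the homogeneous condition {\rm(ii)} or {\rm(iv)} on $x_3=0$ such that
\[
|x|\,|u|+|x|^2\big(|\nabla u|+|p|\big)\le\frac ct,\qquad u_3\ge\frac1{|x|\,t}.
\]
The constant $c$ is independent of $T$. The identity {\rm(\ref{w1})} holds with $s=3/2$ and $F=0$ for test fields vanishing near $|x|=1$.
\end{Le}

P r o o f. Let $h$ be a continuous axisymmetric field in $B^+$ with $|h|\le|x|^{-3}t^{-2}$. Then $h$ is integrable. We write
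\[
\int_{B^+}G(x,y)\,h(y)\,dy=\beta_h(t)\,\Phi(x)+w_h(x),\qquad\beta_h(t)=\int_{B^+\cap B_{|x|}}h_3\,dy .
\]
The integrals of $h_1$ and $h_2$ over half-balls vanish. For $|y|<|x|/2$, we estimate $G(x,y)-G(x,0)$ by $c|y|\,|x|^{-2}$ and its gradient in $x$ by $c|y|\,|x|^{-3}$. For the other $y$, we use the bounds for $G$ itself. This gives
\begin{equation}\label{e22}
|x|\,|w_h|+|x|^2|\nabla w_h|\le c\,t^{-2}\quad\mbox{in }B^+ .
\end{equation}

We look for $u=\beta(t)\Phi+w$, where $\beta=8\pi/t+\gamma(t)$ and $w$ is axisymmetric. The pairs $(\gamma,w)$ are provided with the norm
\[
\sup\Big(t^{7/4}|\gamma|+t^{15/8}\big(|\gamma'|+|x|\,|w|+|x|^2|\nabla w|\big)\Big).
\]
Let this norm be at most 2, and put $h=-(u\cdot\nabla)u$. Then $|h|\le c|x|^{-3}t^{-2}$. By (\ref{e21}),
\[
\beta_h'=-\beta^2/(8\pi)+\varrho,\qquad\mbox{where }|\varrho|\le c\,t^{-23/8}.
\]
Both $\beta$ and $\beta_h$ tend to zero as $t\to\infty$. Hence $\beta=\beta_h$ provided $\gamma'+2\gamma/t=\varrho-\gamma^2/(8\pi)$. We therefore consider the mapping
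\[
(\gamma,w)\to\Big(t^{-2}\int_T^t\tau^2\Big(\varrho-\frac{\gamma^2}{8\pi}\Big)\,d\tau,\ w_h\Big).
\]
The first component is $O(t^{-15/8})$, and its derivative is $O(t^{-23/8})$. Together with (\ref{e22}), this shows that the image has norm at most $cT^{-1/8}$. The mapping is a polynomial of degree two. So its Lipschitz constant on the unit ball is also $O(T^{-1/8})$, and there is a fixed point for large $T$.

For this fixed point, $u$ is the Green potential of the integrable field $-(u\cdot\nabla)u$. The estimates follow from the form of $u$ and from the bound for the pressure kernel. They imply
\begin{equation}\label{e23}
\|u\|_{W^{1,3/2}(B^+)}+\|p\|_{L_{3/2}(B^+)}\le c\,T^{-1/3}.
\end{equation}
The identity (\ref{w1}) holds for smooth test fields. It extends to bounded fields of the class $W^{1,3}$ by a uniformly bounded approximation. \hfill$\Box$

\subsection{Solutions with a prescribed singular set}

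\begin{Th}\label{t2}
Let {\rm(ii)} or {\rm(iv)} be prescribed on a plane face $\Gamma$.

{\rm1)} There is a weak solution in $X_{3/2}\setminus X_2$ with data of finite energy.

{\rm2)} Let $L_V=\{0\}$, and let $\Sigma\subset\Gamma$ be nonempty. Then the problem with $F=0$, $g=0$, $h_j=0$ has weak solutions of arbitrarily small norm in $X_{3/2}$ with the following property. The velocity is of the class $W^{1,2}$ near every point of $\overline\G\setminus\overline\Sigma$, and it belongs to no $L_m$, $m>3$, near any point of $\overline\Sigma$.
\end{Th}

P r o o f. Let $x^{(1)},x^{(2)},\ldots$ be a finite or infinite sequence of distinct points which is dense in $\Sigma$. We transfer the solution of Lemma \ref{l21} with $T=T_k$ to a half-ball in $\G$ centered at $x^{(k)}$. Then we multiply it by a nonnegative cut-off function equal to 1 near $x^{(k)}$. The resulting pair $(u^{(k)},p^{(k)})\in X_{3/2}$ is a weak solution with data $(F_k,g_k)\in V_2^*\times L_2(\G)$. This proves 1).

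As $T_k\to\infty$, these data tend to zero, and so does the norm of $(u^{(k)},p^{(k)})$ by (\ref{e23}). The same is true of the $W^{1,\infty}$ norm of $u^{(k)}$ on the set $|x-x^{(k)}|>1/k$. For $j<k$, moreover,
\[
|u^{(j)}|\,|\nabla u^{(k)}|+|u^{(k)}|\,|\nabla u^{(j)}|\le c_{j,k}\,T_k^{-1}\,|x-x^{(j)}|^{-2}|x-x^{(k)}|^{-2},
\]
and the right-hand side tends to zero in $L_{6/5}(\G)$. We choose the $T_k$ successively so that all these norms have a small sum. Then $(a,\pi)=\sum_k(u^{(k)},p^{(k)})$ is small in $X_{3/2}$. It is a weak solution with small data $(F,g)\in V_2^*\times L_2(\G)$, and $a$ is locally Lipschitz outside $\overline\Sigma$.

For $w\in V_2$, we have
\[
\|(a\cdot\nabla)w+(w\cdot\nabla)a\|_{6/5}\le c\,\|a\|_{W^{1,3/2}}\|w\|_{W^{1,2}} .
\]
By (a) and the contraction principle, there is a small pair $(w,q)\in X_2$ such that $(a+w,\pi+q)$ solves the problem with zero data. The components of all $u^{(k)}$ along the inward normal of $\Gamma$ are nonnegative. By the lower bound in Lemma \ref{l21}, $a$ belongs to no $L_m$, $m>3$, near $x^{(k)}$. Since $w\in L_6$, the same is true of $a+w$. \hfill$\Box$

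\subsection{Examples}

Let $\G$ be a polyhedron. The eigenvalue estimates collected in \cite[Section 3.6]{MR} give the following.
\begin{itemize}
\item For the Dirichlet problem, $(A_s)$ holds for $s>s_0$ with some $s_0<3/2$. If $\G$ is convex, one can take $s_0=1$.
\item Suppose that only (i)--(iii) occur, that every edge adjoins a face with condition (i), and that the angle is less than $3\pi/2$ at edges where the condition changes. Then $(A_{3/2})$ holds.
\item For the condition (iv) on all faces of a Lipschitz graph polyhedron, $(A_s)$ holds for $s>3/2$.
\end{itemize}
In all these cases, Theorems \ref{t1}, \ref{t2} and Corollary \ref{c3} below give the exact range of $s\le 2$ for which solutions with data of finite energy are regular. It is $s\ge3/2$ if (ii) and (iv) are absent, and $s>3/2$ otherwise.

\section{An auxiliary solution in the whole space}

We put $\N(u)=-\Delta u+\dv(u\otimes u)$ and write $f_1\equiv f_2$ if $f_1-f_2$ is a gradient. Let ${\cal E}$ be the fundamental velocity matrix of the Stokes system, and let the kernel $\K$ be defined by $\K*\sigma={\cal E}*\dv\sigma$. This kernel is homogeneous of degree $-2$ and biharmonic for $x\ne0$, and it annihilates the identity matrix $I$.

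Our aim is a solution of $\N(U)\equiv0$ in $\R^3$ which behaves at infinity like the Stokes flow of a concentrated stress, and whose gradient belongs to $L_q$ for $1<q<3/2$. It will be a limit of rescaled flows driven by two large opposite forces.

\subsection{Flows driven by two opposite forces}

Let $r,z$ be the cylindrical radius and the height, and let $\Pi$ be the plane $z=0$. A field is called {\em symmetric} if it commutes with all orthogonal maps which preserve the $z$-axis. A smooth symmetric solenoidal field has the form $u=u_re_r+u_ze_z$ with
\[
u_r=-r^{-1}\partial_z\psi,\qquad u_z=r^{-1}\partial_r\psi,\qquad\psi=r^2\phi .
\]
We put $\Omega=r^{-1}(\partial_zu_r-\partial_ru_z)$. If $r$ is regarded as the radius in $\R^4$, then $\phi$ and $\Omega$ are smooth functions on $\R^5$ which are odd in $z$. They satisfy $-\Delta_5\phi=\Omega$, where $\Delta_5=\partial_r^2+3r^{-1}\partial_r+\partial_z^2$.

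We fix a radial nonincreasing function $\vartheta\in C_0^\infty(B_1)$ with integral 1. For $J>0$ and $\ell\ge2$, let
\[
f=J\,\big(\vartheta(x-\ell e_z)-\vartheta(x+\ell e_z)\big)\,e_z .
\]
By a {\em double jet}, we mean a smooth symmetric solenoidal solution of $\N(u)+\nabla p=f$ in $\R^3$ with $\nabla^ku=O(|x|^{-2-k})$ and $p=O(|x|^{-3})$. We use the same name for the rescaled solutions $Lu(Lx)$, $L^2p(Lx)$. In terms of the head pressure $H=p+|u|^2/2$, the equations read
\begin{equation}\label{eH}
\partial_rH+\Omega\,\partial_r\psi=r\,\partial_z\Omega,\qquad\partial_zH+\Omega\,(\partial_z\psi+2)=-r\,\partial_r\Omega+f_z .
\end{equation}
Elimination of $H$ gives
\begin{equation}\label{eO}
-\Delta_5\Omega+u\cdot\nabla\Omega=-r^{-1}\partial_rf_z .
\end{equation}
The right-hand side is nonnegative for $z>0$. By the maximum principle, $\Omega$ and $\phi$ are positive there. Thus $\partial_rH\ge0$ on $\Pi$, and hence $-p\ge|u|^2/2$ on $\Pi$. We introduce the scaling invariant quantities
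\[
m(\rho)=\int_{\Pi\setminus B_\rho}|p|\,dS,\qquad E(\rho)=\frac1\rho\int_{\rho<|x|<2\rho}|u|^2\,dx .
\]
If $v$ is smooth for $z\ge0$ and constant for large $|x|$, then integration by parts yields
\begin{equation}\label{eI}
\int_\Pi|p|\,v_z\,dS=\int_{z>0}\big(u\otimes u:\nabla v+p\dv v+u\cdot\Delta v+f\cdot v\big)\,dx+\int_\Pi u\cdot(\partial_zv-\nabla v_z)\,dS .
\end{equation}
In particular, $m(0)=J$. The following interior estimate is standard, but we need the polynomial dependence on the norm.

\begin{Le}\label{l31}
Let $u$ be a smooth solenoidal solution of $\N(u)\equiv0$ in $B_2$ with $\|u\|_2\le A$, $A\ge1$. Then $\|u\|_{C^k(B_1)}\le c_kA^{n_k}$, where $c_k$ and $n_k$ depend only on $k$.
\end{Le}

P r o o f. Let $Y(\rho)$ be the norm of $u$ in $W^{1,2}(B_\rho)$, and let $1\le\rho<\rho'<2$. On $B_{\rho'}$, we have $\|u\|_3^2\le cAY(\rho')$. The pressure with zero mean satisfies $\|p\|_{3/2}\le c(Y(\rho')+\|u\|_3^2)$. So the local energy identity gives
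\[
Y(\rho)^2\le c(\rho'-\rho)^{-2}\big(A^2+A^{3/2}Y(\rho')^{3/2}\big)\le\tfrac12Y(\rho')^2+c(\rho'-\rho)^{-8}A^6 .
\]
By iteration, $Y(3/2)\le cA^3$. The assertion follows after finitely many applications of the interior estimates for the Stokes system. \hfill$\Box$

\subsection{Estimates for the kinetic energy}

For a double jet, we use the notation
\[
D=\{1/8<|x|<8\},\quad\|u\|=\|u\|_{L_2(D)},\quad W=\int_{\Pi\cap D}|u|^2dS,\quad Z=\|u\|_{L_1(D)}+\|\psi/r\|_{L_2(D)} .
\]
Note that $W\le2(m(1/8)-m(8))$. If $\chi(r,z)\ge0$ has compact support in $D\cap\{r>0\}$, then
\begin{equation}\label{eC}
\iint_{z>0}\chi\,r\Omega\,dr\,dz\le\iint_{z>0}|u|\,|\nabla\chi|\,dr\,dz+\int_{z=0}|u|\,\chi\,dr .
\end{equation}
With a function $\chi$ which cuts off at the distance $\delta\le1$ from the axis, this implies
\begin{equation}\label{eC2}
\int_{1/4<|x|<4,\ r>\delta}|\Omega|\,dx\le c\,\delta^{-1}\big(\|u\|+W^{1/2}\big).
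\end{equation}
The third part of the next lemma rests on Delort's symmetrization \cite{De}. The use of $W$ for flows with a mirror symmetry goes back to \cite{LNX}.

\begin{Le}\label{l32}
{\rm1)} For every $\eta>0$, we have $Z\le\eta\|u\|+c_\eta W^{1/2}$.

{\rm2)} If $a\in C_0^\infty(D\cap\{z>0\})$ is axisymmetric, then $\int a^2(u_z^2-u_r^2)\,dx\ge-c_aZ\|u\|$.

{\rm3)} If $a\in C_0^\infty(D\cap\{r>0\})$ is axisymmetric, then $\big|\int_{z>0}a\,(u_z+iu_r)^2dx\big|\le c_a(Z^2+W)$.
\end{Le}

P r o o f. 1) The function $\phi$ is the Green potential of $\Omega\ge0$ in the half-space of $\R^5$. On a compact subset of the open half-space, the $W^{1,1}$ norm of Green's function with pole $y$ is at most $c\,y_5\langle y\rangle^{-5}$. The Poisson kernel at boundary points with $1\le r\le2$ is bounded below by a multiple of the same expression. Since $u_r=-r\partial_z\phi$, the $W^{1,1}$ norm of $\psi$ on a compact subset of the quadrant $r>0$, $z>0$ is at most $cW^{1/2}$. By Sobolev's inequality in the plane, so is its $L_2$ norm.

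It remains to consider the part of $D$ where $\min(r,|z|)<\delta$. Since $2\pi\psi(x)$ is the flux through a spherical cap, $|\psi(x)|/r$ is bounded by a multiple of the $L_2$ norm of $u$ on the sphere through $x$. Hence this part contributes at most $c\delta^{1/2}\|u\|$ to $Z$.

2) Let $\varphi_1={\cal P}*(a\Omega)$, where ${\cal P}$ is the Newtonian kernel in $\R^5$. We first assume that $a\ge0$. Integration by parts and symmetrization give
\begin{align*}
\int\big((\partial_z\varphi_1)^2-\tfrac12|\nabla\varphi_1|^2\big)\,dy&=\int z\,\partial_z\varphi_1\,a\Omega\,dy\\
&=\tfrac12\iint(z-z')\,\partial_z{\cal P}(y-y')\,(a\Omega)(y)\,(a\Omega)(y')\,dy\,dy'\le0 .
\end{align*}
Thus $\|\partial_z\varphi_1\|_2\le\|\partial_r\varphi_1\|_2$ in $\R^5$. The function $\varphi=a\phi$ satisfies $-\Delta_5(\varphi-\varphi_1)=\phi\,\Delta_5a-2\dv(\phi\nabla a)$. Hence $\|\nabla(\varphi-\varphi_1)\|_2\le c_aZ$. In terms of norms in $L_2(\R^3)$, we obtain
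\[
\|r\partial_z\varphi\|_2\le\|r\partial_r\varphi\|_2+c_aZ=\|2\varphi+r\partial_r\varphi\|_2+c_aZ .
\]
Up to terms $O(|\psi|/r)$, the functions $-r\partial_z\varphi$ and $2\varphi+r\partial_r\varphi$ equal $au_r$ and $au_z$. So $\|au_r\|_2\le\|au_z\|_2+c_aZ$, and the assertion follows.

If $a$ changes sign, the negative part of $a(y)a(y')$ is at most $c_a|y-y'|^2$. The double integral is then bounded above by $c_a\iint|y-y'|^{-1}(\chi\Omega)(y)(\chi\Omega)(y')\,dy\,dy'$, where $\chi\ge0$ is a cut-off function equal to 1 on the support of $a$. This is a multiple of $\|{\cal P}*(\chi\Omega)\|_2^2\le c_aZ^2$, and the rest of the argument is unchanged.

3) Let $\zeta=r+iz$, and let $\partial$, $\bar\partial$ be the complex derivatives. Then $2\partial\psi=r(u_z+iu_r)$. After a change of $a$, we have to estimate $\iint_{z>0}a\,(\partial\varphi)^2dr\,dz$. Here $\varphi=\chi\psi$, and $\chi$ is a cut-off function, even in $z$, which equals 1 on the support of $a$. The function
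\[
X=-2i\,z_+a+\frac{2i}{\pi\zeta}*(z_+\bar\partial a)
\]
is Lipschitz. Its derivative $\bar\partial X$ equals $a$ for $z>0$ and vanishes for $z<0$. Let $\Delta_2=\partial_r^2+\partial_z^2$. Since $\partial\varphi=(4\pi\zeta)^{-1}*\Delta_2\varphi$, our integral equals
\[
-\frac12\int X\,\partial\varphi\,\Delta_2\varphi=-\frac1{16\pi}\iint\frac{X(\zeta)-X(\zeta')}{\zeta-\zeta'}\,\Delta_2\varphi(\zeta)\,\Delta_2\varphi(\zeta') .
\]
Finally, the identity $\Delta_2\psi=u_z-r^2\Omega$ and (\ref{eC}) give $\|\Delta_2\varphi\|_1\le c_a(Z+W^{1/2})$. \hfill$\Box$

\begin{Le}\label{l33}
Suppose that $m(\rho)\le A_1+A_2\rho^{-\alpha}$ for all $\rho>0$, where $A_1\ge1$, $A_2\ge0$, $0\le\alpha\le1$. Then $E(\rho)\le c\,(A_1+A_2\rho^{-\alpha})$. Furthermore, an unscaled double jet satisfies $J\le c\,(1+m(\ell/80))$. The constants are absolute.
\end{Le}

P r o o f. Let $\xi_1\in C_0^\infty(1/2,5)$ be nonnegative and positive on $[1,4]$, with $\int\xi_1^2\,dt=1$. For $z\ge0$, we put
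\begin{equation}\label{ev}
\xi(x)=\int_0^{|x|+z}\xi_1^2\,dt,\qquad v=-r\partial_z\xi\,e_r+(2\xi+r\partial_r\xi)\,e_z .
\end{equation}
This field is solenoidal, and $v_z\ge0$. It vanishes for $|x|\le1/4$ and equals $2e_z$ for $|x|\ge5$. A calculation gives
\[
u\otimes u:\nabla v=\tfrac12\partial_z\xi\,|u|^2+\big(\tfrac32\partial_z\xi+r\partial_r\partial_z\xi\big)(u_z^2-u_r^2)+\big(3\partial_r\xi+r\partial_r^2\xi-r\partial_z^2\xi\big)u_ru_z .
\]
Let $\theta(r)$ be a cut-off function which equals 1 near $r=0$ and vanishes for $r>\delta$, where $\delta<1/8$. We split the last two terms by means of $\theta^2$ and $1-\theta^2$. The second portion is estimated by part 3) of Lemma \ref{l32}. In the first portion, we apply part 2) with $a=\theta\,(\partial_z\xi)^{1/2}$; all other coefficients there are $O(\delta)$. Thus
\[
\int_{z>0}u\otimes u:\nabla v\,dx\ge c_0E(1)-c\,\delta\|u\|^2-c_\delta\big(Z\|u\|+Z^2+W\big),\qquad c_0>0 .
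\]
We insert this into (\ref{eI}) and use part 1) of Lemma \ref{l32}. For every $\eta>0$, we obtain
\begin{equation}\label{eE}
E(1)+\int_{z>0}f\cdot v\,dx\le\eta\|u\|^2+c_\eta\big(1+m(1/8)\big),
\end{equation}
where $f\cdot v\ge0$.

The supremum of $E(\rho)/(A_1+A_2\rho^{-\alpha})$ is finite. We apply (\ref{eE}) at every scale and absorb the term with $\eta$ into this supremum. This proves the first assertion, and in particular $E\le c(1+J)$. At the scale $\ell/10$, the integral of $f\cdot v$ equals $2J$. Hence $2J\le c\eta(1+J)+c_\eta(1+m(\ell/80))$, which proves the second assertion. \hfill$\Box$\\

Let $S(\rho)$ be the maximum of $|x|\,|u(x)|$ for $\rho/4\le|x|\le5\rho$. The identity (\ref{eI}) with the field (\ref{ev}) also yields
\begin{equation}\label{eS}
m(5\rho)\le c\,\big(S(\rho)+S(\rho)^2\big)\quad\mbox{if }{\rm supp}\,f\subset B_{\rho/4}.
\end{equation}

\begin{Le}\label{l34}
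Let $u$ be a rescaled double jet with ${\rm supp}\,f\subset B_1$. Suppose that $\int|x|\,|f|\,dx$, $\int_{B_1}|u|^2dx$, $m(1)$ and $\sup_{\rho\ge1}E(\rho)$ do not exceed $A$. Then $|u(x)|\le c(A)\,|x|^{-2}$ for $|x|\ge2$.
\end{Le}

P r o o f. Let $\rho\ge64$. By Lemma \ref{l31}, part 1) of Lemma \ref{l32} and interpolation, $S(\rho)$ is small whenever $m(\rho/8)-m(8\rho)$ is small, uniformly for given $A$. This difference is at most $A/k$ for one of the radii $\rho=64,\ldots,64^k$. For this radius, $m(5\rho)$ is small by (\ref{eS}). Then $S$ is small for all radii greater than $40\rho$. Consequently, for every $\epsilon>0$ there is an $R=R(A,\epsilon)$ such that $|u|\le\epsilon/|x|$ for $|x|\ge R$.

We have $u={\cal E}*f-\K*(u\otimes u)$ and $\int f\,dx=0$. Therefore, the finite number $Y=\sup_{|x|\ge R}|x|^{7/4}|u|$ satisfies $Y\le c(A,\epsilon)+c\,\epsilon Y$. For small $\epsilon$, we get $Y\le c(A)$. A second use of the integral equation gives the decay $|x|^{-2}$. \hfill$\Box$

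\begin{Le}\label{l35}
A double jet exists for all $J>0$ and $\ell\ge2$. The functions $u$, $p$ and all their derivatives have bounds independent of $\ell$.
\end{Le}

P r o o f. We consider the mappings $u\to t\,{\cal E}*f-\K*(u\otimes u)$, $0\le t\le1$, in the space of continuous symmetric fields with the norm $\sup\jx^{7/4}|u|$. The images are H\"older continuous and $O(\jx^{-2})$, so the homotopy is compact. By interior estimates, the fixed points are double jets with the force $tf$.

The energy identity gives $\|\nabla u\|_2+\|u\|_6\le c\,tJ$. Hence $\|p\|_3\le c(J)$, and interior estimates yield the asserted bounds. By Lemmas \ref{l33} and \ref{l34}, the fixed points form a bounded set for given $J$ and $\ell$. For $t=0$, the only fixed point is $0$, and its index is 1. The Leray-Schauder theorem completes the proof. \hfill$\Box$

\subsection{Estimates for the head pressure}

The function $\gamma$ in the next proof is an axisymmetric analogue of a function used by Amick \cite{Am} for plane flows.

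\begin{Le}\label{l36}
For every $J$, there is an $\ell=\ell(J)\ge J+2$ such that the corresponding double jets satisfy
\[
H(r,z)\le H(0,z_0)+2z_0\,|\Omega(r,z)|\quad\mbox{for all }r,z\mbox{ and all }z_0\ge2\ell .
\]
\end{Le}

P r o o f. Let $z\ge0$, $\Theta=\psi+2z-2z_0$ and $\gamma=H+\Theta\,\Omega$. On the ball $|x-\ell e_z|\le1$, the functions $H$ and $\psi$ are bounded independently of $\ell$. Moreover, $\Omega\ge c(J)>0$ on this ball. Otherwise, a limit of translates would be a nonnegative solution of (\ref{eO}) with an interior zero, contrary to the strong maximum principle. Hence $\gamma\le0$ on the ball if $\ell$ is large. Also $\gamma\le0$ on $\Pi$, and $\gamma\to0$ at infinity.

Outside the ball, (\ref{eH}) gives
\[
\partial_r\gamma=\Theta\,\partial_r\Omega+r\,\partial_z\Omega,\qquad\partial_z\gamma=\Theta\,\partial_z\Omega-r\,\partial_r\Omega .
\]
Together with (\ref{eO}), this implies
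\[
\Delta_5\gamma=(4e_z+\Theta u+\nabla\Theta)\cdot\nabla\Omega,\qquad|\nabla\gamma|^2=(\Theta^2+r^2)\,|\nabla\Omega|^2 .
\]
The factor $\Theta^2+r^2$ vanishes only at $(0,z_0)$. Away from this point, $|\Delta_5\gamma|\le c|\nabla\gamma|$ locally, and the strong maximum principle applies. By (\ref{eH}),
\begin{equation}\label{eH0}
\gamma(0,z_0)=H(0,z_0)=2\int_{z_0}^\infty\Omega(0,z)\,dz>0 .
\end{equation}
Thus $\gamma\le H(0,z_0)$ for $z\ge0$. It remains to note that $\Theta\ge-2z_0$. \hfill$\Box$

\begin{Le}\label{l37}
Let $u$ be a rescaled double jet with ${\rm supp}\,f\subset B_{1/8}$ and $\|u\|^2+W\le A$, where $A\ge2$. Then $|\Omega|\le c_\eta A^{2+\eta}$ for $|x|\ge1$ and every $\eta>0$.
\end{Le}

P r o o f. By the maximum principle, $N(\rho)=A+\max_{|x|=\rho}|\Omega|$ is nonincreasing for $\rho\ge1/8$. By Lemma \ref{l31}, $|\Omega|+|\nabla\Omega|\le cA^k$ for $1/2\le|x|\le1$ with some $k\ge1$.

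Let $1/2\le\rho_1<\rho_2\le1$ and $N=N(\rho_1)$. In the following, integrals are taken over the shell $\rho_1<|x|<\rho_2$. From (\ref{eC2}) with $\delta^3=A^{1/2}/N$, we get
\[
\int|\Omega|\,dx\le c\,(N\delta^2+A^{1/2}/\delta)\le c\,(AN)^{1/3}.
\]
We multiply (\ref{eO}) by $\chi\Omega$, where $\chi(|x|)\ge0$ is supported in the shell and equals 1 on its middle third. Integration over $\R^3$ gives
\begin{align*}
\int\chi|\nabla\Omega|^2dx+2\pi\int_{r=0}\chi\Omega^2dz&=\frac12\int\Omega^2\Big(u\cdot\nabla\chi+\Delta\chi-\frac2r\partial_r\chi\Big)dx\\
&\le cA^{1/2}\Big(N^3\int|\Omega|\,dx\Big)^{1/2}\le cA^{2/3}N^{5/3}.
\end{align*}
A bound of the same form holds for the Dirichlet integral of $\Omega$ over some sphere in the shell. On this sphere, we integrate along a meridian from the equator, where $\Omega=0$. We use the Cauchy-Schwarz inequality for polar angles greater than $A^{-k}$, and the bound for $\nabla\Omega$ for smaller ones. The result is
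\[
N(\rho_2)\le c(\rho_1,\rho_2)\,(\log A)^{1/2}A^{1/3}N(\rho_1)^{5/6}.
\]
The mapping $k\to1/3+5k/6$ is a contraction with the fixed point 2. So finitely many steps give the assertion. \hfill$\Box$\\

From now on, $\ell=\ell(J)$. By Lemma \ref{l33}, $m(\ell/80)\ge cJ>1$ for large $J$. For such $J$, we define $L>\ell/80$ by $m(L)=1$. The next lemma is the main step of this section. Weighted identities for the head pressure of the kind used in its proof appear in the work of Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR}.

\begin{Le}\label{l38}
Let $0<\alpha\le1/4$. Then $m(\rho)\le c_\alpha(L/\rho)^\alpha$ for $0<\rho\le L$, where $c_\alpha$ is independent of $J$.
\end{Le}

P r o o f. Let $\rho_*$ be a maximum point of $\rho^\alpha m(\rho)$ on $(0,L]$, and let $\mu=m(\rho_*)$. It suffices to bound $\mu$, so we assume that $\mu$ is large. The constants may depend on $\alpha$.

Since $\mu\le J$, comparison with $\rho=\ell/80$ gives $\rho_*\ge c\,\ell\ge c\mu$. We rescale so that $\rho_*$ becomes 1. Then $f$ is supported in a fixed ball and in the cylinder $r<1/2$. By the choice of $\rho_*$ and Lemma \ref{l33},
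\begin{equation}\label{emu}
m(1)=\mu,\qquad m(\rho)\le1+\mu\rho^{-\alpha},\qquad E(\rho)\le c\,(1+\mu\rho^{-\alpha})\quad\mbox{for all }\rho>0 .
\end{equation}

1) By (\ref{eH0}) and Lemma \ref{l37},
\[
H(0,z_0)\le c\,z_0^{-2}(1+\mu z_0^{-\alpha})^{2+\alpha/4}
\]
if $z_0$ exceeds a fixed constant. At the point $x$, we apply Lemma \ref{l36} with $z_0=\mu^\omega\jx$, where $\omega=1/2-\alpha/8$. Since $(2+\alpha/4)(1-\alpha\omega)-2\omega\le1-\alpha/8$, we obtain
\[
H(x)\le c\,\mu^{1-\alpha/8}\jx^{-2}+2\mu^{1/2-\alpha/8}\jx\,|\Omega(x)| .
\]
We put $w=\jx^{-3/2}$ and sum (\ref{eC2}) over dyadic shells. For every $\delta>0$, this yields
\begin{equation}\label{eHp}
\int_{r>\delta\jx}w\,H_+\,dx\le c_\delta\,\mu^{1-\alpha/8}.
\end{equation}

2) Let $K=2^{1/\alpha}$ and $0<\epsilon<1$. We choose a smooth nondecreasing function $\zeta_0(t)$ which vanishes near $t=0$, equals 1 for $t\ge1/(4K)$ and satisfies $t\zeta_0'(t)\le\epsilon$. Let $\zeta=\zeta_0(r/\jx)$ and $\chi=w\zeta$. Then $\partial_r\zeta\ge0$ and $r|\nabla\zeta|\le2\epsilon$.

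We test the equation in $\R^3$ with $v=r\chi\,e_r$. Since $f\cdot v=0$, we get
\[
\int\Big(-\frac r2\,\partial_r\chi\;u_r^2+\big(\chi+\frac r2\,\partial_r\chi\big)u_z^2-r\,\partial_z\chi\;u_ru_z\Big)dx=\int\big(H\dv v+u\cdot\Delta v\big)\,dx .
\]
The integrand on the left equals
\[
w\zeta\Big(\frac34\,\frac{(x\cdot u)^2}{\jx^2}+\Big(1-\frac34\,\frac{|x|^2}{\jx^2}\Big)u_z^2\Big)+O\big(\epsilon\,w|u|^2\big).
\]
Furthermore, $w\zeta/2\le\dv v\le cw$ and $|\Delta v|\le c_\epsilon\jx^{-5/2}$. By (\ref{emu}), $\int w|u|^2dx\le c\mu$. Hence (\ref{eHp}) implies
\begin{equation}\label{eV}
\int w\zeta\,\Big(u_z^2+\frac{(x\cdot u)^2}{\jx^2}+|H|\Big)\,dx\le c\,\epsilon\mu+c_\epsilon\,\mu^{1-\alpha/8},
\end{equation}
where $c$ is independent of $\epsilon$.

3) On the set $B_{2K}\cap\{r>3/4\}$, we have $\zeta=1$ and $f=0$. There the integrand in (\ref{eV}) dominates a fixed multiple of $|u|^2+|p|$. We apply (\ref{eI}) with $v=a\,e_z$, where $a\ge0$ is supported in this set and equals 1 for $z=0$, $1\le r\le K$. The terms which are linear in $u$ are $O(\mu^{1/2})$. Thus
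\[
\mu/2-1\le m(1)-m(K)\le c\,\epsilon\mu+c_\epsilon\,\mu^{1-\alpha/8}.
\]
For small $\epsilon$, this bounds $\mu$. \hfill$\Box$

\subsection{Passage to the limit}

\begin{Th}\label{t3}
There is a solenoidal field $U$, smooth for $x\ne0$ and unbounded near $0$, such that $\N(U)\equiv0$ in $\R^3$ and
\[
|U|\le c\,|x|^{-2},\qquad\nabla U\in L_q(\R^3),\quad U\in L_{2q}(\R^3)\quad\mbox{for }1<q<3/2 .
\]
Moreover, there is a number $\kappa\ne0$ such that
\begin{equation}\label{eas}
\big|\nabla^k\big(U+\kappa\,\K\,(e_z\otimes e_z)\big)\big|\le c_k|x|^{-5/2-k}\quad\mbox{for }|x|\ge1/2,\ k\ge0 .
\end{equation}
\end{Th}

P r o o f. We rescale the double jets so that $L$ becomes 1, and let $J\to\infty$. By Lemma \ref{l38}, $J\le c(L/\ell)^{1/4}$. Thus the supports of the rescaled forces shrink to the origin, and $\int|x|\,|f|\,dx\le cJ\ell/L\to0$. Furthermore, $E(\rho)\le c_\alpha(1+\rho^{-\alpha})$ for all small $\alpha>0$.

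By Lemmas \ref{l31} and \ref{l34}, a subsequence converges in $L_2(\R^3)$, and smoothly on compact sets which do not contain the origin. The limit satisfies $U=-\K*(U\otimes U)$, and $\nabla^kU=O(|x|^{-2-k})$ at infinity. Since $\alpha$ is arbitrary, Lemma \ref{l31} gives $\nabla^kU=O(|x|^{-1-k-\epsilon})$ at the origin for every $\epsilon>0$. From (\ref{eS}) and $m(1)=1$, we obtain $S(\rho)\ge c>0$ for $U$ and all $\rho\le1/5$. So $U$ is unbounded.

By symmetry, $\int U\otimes U\,dx=\lambda I+\kappa\,e_z\otimes e_z$ with some numbers $\lambda$ and $\kappa$. The integral equation gives (\ref{eas}) for $k=0$, and interior estimates give it for all $k$.

It remains to show that $\kappa\ne0$. The function $\Omega$ corresponding to $U$ is nonnegative for $z>0$. It is not identically zero, since $U$ would otherwise be harmonic in $\R^3$. By the strong maximum principle and Hopf's lemma, $\Omega$ is bounded below by a positive multiple of $z$ on each upper hemisphere. The function $\Omega_0=z|x|^{-21/4}$ satisfies
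\[
\Delta_5\Omega_0=\tfrac{21}{16}\,|x|^{-2}\Omega_0,\qquad|U\cdot\nabla\Omega_0|\le c\,|x|^{-3}\Omega_0\quad\mbox{for }z>0,\ |x|\ge1 .
\]
Hence it is a subsolution of (\ref{eO}) for large $|x|$, and $\Omega(0,z)\ge c\,z^{-17/4}$ for large $z$. If $\kappa$ were zero, then (\ref{eas}) would give $\Omega=O(|x|^{-9/2})$, which is a contradiction. \hfill$\Box$\\

The flux of $U$ through spheres vanishes. So $U$ has a vector potential in a spherical shell, and it can be cut off there without changing its divergence. After a rescaling and a translation, we obtain the following complement to Theorem \ref{t1}. For $s<3/2$, the convective term is always understood as $\dv(u\otimes u)$.

\begin{Co}\label{c3}
In every domain $\G$, there is an unbounded solution of {\rm(\ref{NS})} with $f\in C_0^\infty(\G)^3$, $g=0$ which vanishes near $\partial\G$ and belongs to $W^{1,s}(\G)^3\times L_s(\G)$ for all $s<3/2$.
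\end{Co}

\section{Existence of weak solutions for $s<3/2$}

Throughout this section, $1<s<q<3/2$ and $\beta=3/q-2\in(0,1)$. We write
\[
[w]=\|\nabla w\|_s+\|w\|_{2s}^2 .
\]
Let $\varphi\in C_0^\infty(B_1)$ be a radial function with $\int\varphi\,dx=1$ and $\int|x|^2\varphi\,dx=0$. We put $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$. Convolution with $\varphi_\ell$ reproduces biharmonic functions. Therefore, the kernel $\K_\ell=\K-\varphi_\ell*\K$ vanishes outside $B_\ell$. It satisfies $|\K_\ell|\le c|x|^{-2}$ and
\begin{equation}\label{eK}
-\Delta\,\K_\ell*\sigma\equiv\dv(\sigma-\varphi_\ell*\sigma).
\end{equation}
Thus a local linear correction accounts for a stress $\sigma$ up to its mollification. The mollified stress will be produced by copies of $U$.

\subsection{Local corrections}

\begin{Le}\label{l41}
Let $e$ be a unit vector and $0\le a\le1$. There are a solenoidal field $v$ and a matrix function $\tau$, both vanishing outside $B_1$, such that $\N(v)\equiv\dv(a\kappa\,\varphi\,e\otimes e+\tau)$ and
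\[
|v|\le c\,a|x|^{-2},\qquad\|\nabla v\|_q+\|v\|^2_{2q}\le c\,a^\beta,\qquad\|\tau\|_q\le c\,a^{3/2}.
\]
\end{Le}

P r o o f. We may assume that $e=e_z$ and $a>0$. Let $T=a\kappa\,e\otimes e$, $U_a=a^{-1}U(\cdot/a)$ and $Y=U_a+\K T$. Then
\[
-\Delta Y+\dv(U_a\otimes U_a)+\nabla P=\dv(T\delta_0)
\]
with some $P$, where $\delta_0$ is the Dirac measure. In the shell $1/2\le|x|\le1$, the field $Y$ has a vector potential $A$. By (\ref{eas}), we can choose $A$ and $P$ so that they are $O(a^{3/2})$ there, together with their derivatives.

Let $\chi\in C_0^\infty(B_1)$ equal 1 on $B_{3/4}$. We put $\tilde Y=Y$ in $B_{3/4}$ and $\tilde Y=\curl(\chi A)$ elsewhere. Then
\[
-\Delta\tilde Y+\dv(\chi\,U_a\otimes U_a)+\nabla(\chi P)=\dv(T\delta_0)+f_1,
\]
where $f_1=O(a^{3/2})$ is smooth and supported in $B_1$. The integral of $f_1$ vanishes, so $f_1=\dv\tau_1$ with $\tau_1=O(a^{3/2})$ supported in $\overline B_1$. By (\ref{eK}), the required equation holds for
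\[
v=\tilde Y-\K_1T,\qquad\tau=\tau_1+v\otimes v-\chi\,U_a\otimes U_a .
\]
The norm of $v-U_a$ in $C^1(B_1)$ is $O(a)$. Hence $|\tau-\tau_1|\le c\,a^2|x|^{-2}$. The estimates now follow from Theorem \ref{t3} by scaling. \hfill$\Box$

\begin{Le}\label{l42}
Let $\eta>0$ and $u\in L_{2s}(B_2)^3$, and let $\sigma\in L_s$ be a symmetric matrix function vanishing outside $B_1$. Then there are a solenoidal field $w$ and a matrix function $\tau$, both supported in $B_2$, such that
\begin{gather*}
\N(u+w)-\N(u)\equiv\dv(\sigma+\tau),\qquad\|\tau\|_s\le\eta\,\|\sigma\|_s,\\
[w]\le c_\eta\,\|\sigma\|_s^\beta\,\big(\lambda+\|u\|_{2s}^2+\|\sigma\|_s\big)^{1-\beta}
\end{gather*}
with $\lambda=1$. If $\sigma=-2\varepsilon(z)$ for a solenoidal field $z\in\Wo^{1,s}(B_1)^3$, then this holds with $\lambda=0$.
\end{Le}

P r o o f. Let $\M$ be the uncentered maximal operator over cubes, and let $\M_th=(\M|h|^t)^{1/t}$. We extend $u$ by zero and put
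\[
\Lambda=|u|+(\M\sigma)^{1/2}+\lambda\,1_{B_2},\qquad\mbox{so that}\quad\|\Lambda\|^2_{2s}\le c\,(\lambda+\|u\|_{2s}^2+\|\sigma\|_s).
\]
A large integer $K$ and then a small number $\delta<1/8$ will be chosen in dependence on $\eta$. Constants without subscripts are independent of both.

1) {\em Choice of the scales.} We consider the dyadic cubes $Q$ which meet $B_1$ and have side $\ell_Q\le1/8$. The mean of $|h|$ over $Q$ is denoted by $\langle h\rangle_Q$. We call $Q$ {\em good} if
\[
\ell_Q\,\langle\Lambda^q\rangle_{3Q}^{1/q}\le\delta .
\]
For almost every $y\in B_1$, there is a largest cube $Q(y)\ni y$ such that it and all smaller cubes containing $y$ are good. Let $\sigma_Q$ be the restriction of $\sigma$ to the set $\{y:Q(y)=Q\}$.

Let ${\cal F}_0$ be the family of the cubes $Q(y)$ with side $1/8$. It is empty if $\lambda=1$. From the other cubes $Q(y)$, we select a finite family ${\cal F}$ such that the omitted part of $\sigma$ has norm at most $\delta\|\sigma\|_s$. This part will be included in $\tau$. If a cube $Q=Q(y)$ is not in ${\cal F}_0$, then its parent is not good. Therefore,
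\begin{equation}\label{e42}
\ell_Q^{-1}\le2\delta^{-1}\M_q\Lambda\quad\mbox{on }Q .
\end{equation}

2) {\em Two maximal estimates.} Let $Y=\sum\ell_P\langle\sigma\rangle_P1_{3P}$, where the sum is taken over all good cubes $P$. We claim that
\begin{equation}\label{e43}
Y\le c\,\delta\,(\M\sigma)^{1/2},\qquad\|\Lambda Y\|_s\le c\,\delta\,\|\sigma\|_s .
\end{equation}
These are local forms of inequalities of Hedberg \cite{He} and Olsen \cite{Ol}. A good cube satisfies $\ell_P^2\langle\sigma\rangle_P\le c\delta^2$. So $Y\le c\sum_\ell\min(\ell\M\sigma,\delta^2/\ell)$, where $\ell$ runs over the powers of 2. This is the first inequality.

Let $h\ge0$ and $t>0$. Among the good cubes with $\langle\sigma\rangle_P>t$, let $P_j$ be the maximal ones. They are disjoint and contained in $\{\M\sigma>t\}$. By H\"older's inequality,
\[
\sum_{P\subset P_j}\ell_P\int_{3P}\Lambda h\,dx\le c\,\ell_{P_j}\int_{3P_j}\Lambda h\,dx\le c\,\delta\int_{P_j}\M_{q'}h\,dx .
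\]
Summation over $j$ and integration in $t$ give $\int\Lambda Yh\,dx\le c\delta\int\M\sigma\,\M_{q'}h\,dx$. Since $q'<s'$, the second inequality follows.

We also need a rule for sums over cubes. Let $f_Q$ vanish outside $3Q$, and let $g_Q\ge0$ vanish outside $Q$. If $\langle|f_Q|^t\rangle_{3Q}^{1/t}\le\langle g_Q\rangle_Q$, then $\int|f_Qh|\,dx\le c\int g_Q\,\M_{t'}h\,dx$. By duality,
\begin{equation}\label{e44}
\Big\|\sum f_Q\Big\|_m\le c\,\Big\|\sum g_Q\Big\|_m\quad\mbox{for }1<m<t .
\end{equation}

3) {\em The linear correction.} Let $w_1=\sum_{Q\in{\cal F}\cup{\cal F}_0}\K_{\ell_Q}*\sigma_Q$. For $y\in Q$, we have
\[
|\K_{\ell_Q}(x-y)|\le c\sum_{y\in P\subset Q}\ell_P^{-2}1_{3P}(x).
\]
If $Q=Q(y)$, all these cubes $P$ are good. Hence $|w_1|\le cY$. Let ${\cal T}$ be the adjoint of the singular integral operator $\sigma\to\nabla\K*\sigma$. Then $|\int\nabla w_1:h\,dx|\le c\int|\sigma|\,\M{\cal T}h\,dx$ for all matrix functions $h$. Together with (\ref{e43}), this gives $[w_1]\le c\|\sigma\|_s$.

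4) {\em The nonlinear correction.} We divide each $Q\in{\cal F}$ into $K^3$ equal cubes $Q'$. By the spectral theorem, $\int_{Q'}\sigma_Q\,dx$ is the sum of a multiple of $I$ and three matrices $\ell_Q\,a_i\kappa\,e_i\otimes e_i$, where $|e_i|=1$ and $0\le a_i\le c\,\ell_Q^{-1}\int_{Q'}|\sigma_Q|\,dx$. The numbers $a_i$ which belong to $Q$ satisfy
\[
\sum a_i\le c\,\ell_Q^2\langle\sigma_Q\rangle_Q\le c\,\delta^2\le1 .
\]
For each $i$, we take a point $x_i$ in the corresponding cube $Q'$. We put $v_i(x)=\ell_Q^{-1}v((x-x_i)/\ell_Q)$, where $v$ is the field of Lemma \ref{l41} for $a_i$ and $e_i$. Let $w_2=\sum v_i$. Then
\[
\sum_i\N(v_i)\equiv\dv\sum_{Q\in{\cal F}}(\varphi_{\ell_Q}*\sigma_Q+\tau_Q),\qquad\langle|\tau_Q|^q\rangle^{1/q}_{3Q}\le c\,(K^{-1}+\delta)\,\langle\sigma_Q\rangle_Q,
\]
and $\tau_Q$ vanishes outside $3Q$. Here the term $K^{-1}$ comes from replacing $\varphi_{\ell_Q}(x-y)$, $y\in Q'$, by $\varphi_{\ell_Q}(x-x_i)$. The term $\delta$ comes from the remainders in Lemma \ref{l41}. By (\ref{e44}) with $g_Q$ proportional to $|\sigma_Q|$,
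\[
\Big\|\sum\tau_Q\Big\|_s\le c\,(K^{-1}+\delta)\,\|\sigma\|_s .
\]

If $v_i$ belongs to $Q$, then Lemma \ref{l41} gives
\[
\langle|\nabla v_i|^q\rangle^{1/q}_{3Q}+\langle|v_i|^{2q}\rangle^{1/q}_{3Q}\le c\,\ell_Q^{-2+2\beta}\langle\sigma\rangle_Q^\beta .
\]
We apply (\ref{e44}) with functions $g_Q$ which are constant on $Q$, once for $(m,t)=(s,q)$ and once for $(m,t)=(2s,2q)$. At each point, the resulting geometric sums are estimated by means of (\ref{e42}). This yields
\[
[w_2]\le c_{K,\delta}\,\big\|(\M\sigma)^\beta(\M_q\Lambda)^{2-2\beta}\big\|_s\le c_{K,\delta}\,\|\sigma\|_s^\beta\,\|\Lambda\|_{2s}^{2-2\beta}.
\]

5) {\em Choice of the points.} So far, the estimates hold for arbitrary points $x_i$. Let $\lambda=1$ and $w=w_1+w_2$. In view of (\ref{eK}), the only remaining part of $\tau$ is
\[
\Xi=u\otimes w+w\otimes u+w\otimes w-\sum_iv_i\otimes v_i .
\]
We choose the $x_i$ independently and uniformly at random in their cubes, and denote the expectation by ${\mathbb E}$. Since $2s<3$,
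\[
\big({\mathbb E}|v_i(x)|^s\big)^{1/s}\le c\,K^2a_i\ell_Q^{-1}1_{3Q}(x),\qquad\mbox{whence}\quad\sum_i\big({\mathbb E}|v_i(x)|^s\big)^{1/s}\le cK^2Y(x).
\]
The matrix $\Xi$ contains the products $v_i\otimes v_j$ only for $i\ne j$. So Minkowski's inequality and independence imply
\[
\big({\mathbb E}|\Xi(x)|^s\big)^{1/s}\le cK^4(|u|Y+Y^2)\le cK^4\Lambda Y .
\]
By (\ref{e43}), there is a choice of the points for which $\|\Xi\|_s\le cK^4\delta\|\sigma\|_s$. Taking first $K$ large and then $\delta$ small, we obtain the lemma for $\lambda=1$.

6) {\em The case $\sigma=-2\varepsilon(z)$.} If $\|u\|_{2s}^2+\|\sigma\|_s\ge\delta^4$, then the estimate with $\lambda=1$ implies the one with $\lambda=0$. Otherwise, we carry out the construction with $\lambda=0$ and add $w_0=\varphi_{1/8}*z$ to $w$. Since $-\Delta w_0=\dv(\varphi_{1/8}*\sigma)$, the matrix $\tau$ now also contains the term $\varphi_{1/8}*\tilde\sigma$, where $\tilde\sigma=\sigma-\sum_{Q\in{\cal F}_0}\sigma_Q$.

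By (\ref{e42}), $\tilde\sigma$ vanishes outside the set $\{\M_q\Lambda\ge\delta\}$. This set has measure at most $c\delta^{2s}$, because $\|\Lambda\|_{2s}\le c\delta^2$. Thus
\[
\|\varphi_{1/8}*\tilde\sigma\|_s\le c\,\|\tilde\sigma\|_1\le c\,\delta^{2s/s'}\|\sigma\|_s .
\]
By Korn's inequality, $|w_0|+|\nabla w_0|\le c\|\sigma\|_s$. Hence $[w_0]\le c\|\sigma\|_s$. The terms with $w_0$ increase the bound for $({\mathbb E}|\Xi|^s)^{1/s}$ by at most $cK^2\|\sigma\|_s(\Lambda+\|\sigma\|_s)1_{B_2}$. The $L_s$ norm of this function is at most $cK^2\delta^2\|\sigma\|_s$. For small $\delta$, the assertion follows as in step 5). \hfill$\Box$

\subsection{Solvability of the nonlinear problem}

\begin{Th}\label{t4}
Let $\G$ be a bounded Lipschitz domain, and let $1<s<3/2$. Suppose that the Stokes system $-\Delta z\equiv f$, $\nabla\cdot z=0$ has a solution $z\in\Wo^{1,s}(\G)^3$ for every $f\in W^{-1,s}(\G)^3$. Let $u_0\in W^{1,s}(\G)^3\cap L_{2s}(\G)^3$ be solenoidal. Then, for every $f\in W^{-1,s}(\G)^3$, the problem
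\[
-\Delta u+\dv(u\otimes u)+\nabla p=f,\quad\nabla\cdot u=0\ \mbox{ in }\G,\qquad u=u_0\ \mbox{ on }\partial\G
\]
has a solution $u\in W^{1,s}(\G)^3\cap L_{2s}(\G)^3$, $p\in L_s(\G)$ such that
\[
[u]+\|p\|_s\le c\,\big(1+[u_0]+\|f\|_{W^{-1,s}}\big).
\]
The constant depends only on $\G$ and $s$.
\end{Th}

P r o o f. 1) Suppose that $u\in W^{1,s}\cap L_{2s}$ and $f-\N(u)\equiv f'$, where $\|f'\|_{W^{-1,s}}\le\epsilon$. We construct a solenoidal $w\in\Wo^{1,s}(\G)^3$ such that
\begin{equation}\label{e45}
f-\N(u+w)\equiv f'',\quad\|f''\|_{W^{-1,s}}\le\epsilon/2,\qquad[w]\le c\,\epsilon^\beta\big(1+\|u\|_{2s}^2+\epsilon\big)^{1-\beta}.
\end{equation}

By the assumption and the open mapping theorem, $f'\equiv-\Delta z$ with a solenoidal $z\in\Wo^{1,s}(\G)^3$, $\|\nabla z\|_s\le c\epsilon$. By \cite[Section 4]{CM}, the space $\curl\Wo^{2,s}(\G)^3$ is closed and has finite codimension in the space of solenoidal fields of $\Wo^{1,s}(\G)^3$. Smooth solenoidal fields with compact support are dense in the latter space. Thus $z=\curl A+h$, where $h$ lies in a fixed finite-dimensional subspace of $C_0^\infty(\G)^3$. The norms of $A\in\Wo^{2,s}(\G)^3$ and $h$ are at most $c\epsilon$.

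We take a Whitney covering of $\G$ by balls $B^{(j)}$ such that the doubled balls lie in $\G$ and form finitely many families of disjoint balls. Let $\chi_j$ be a corresponding partition of unity. We put
\[
\sigma_j=-2\varepsilon\big(\curl(\chi_jA)\big)-2\chi_j\,\varepsilon(h).
\]
By Hardy's inequality, $\sum\|\sigma_j\|_s^s\le c\,\epsilon^s$, and $f'\equiv\dv\sum\sigma_j$. At the cost of an error $\epsilon/4$, we keep only finitely many terms.

We apply Lemma \ref{l42}, after rescaling, in all balls of the first family. The quantities $[w]$, $\|u\|_{2s}^2$, $\|\sigma\|_s$ and $\|\tau\|_s$ scale in the same way. The term $\lambda$ is needed only for the fixed finite set of balls on which $h$ can be nonzero. By H\"older's inequality for sums, the sum of the corrections satisfies the last estimate in (\ref{e45}). The sum of the remainders $\tau$ has norm at most $c\eta\epsilon$.

We add these corrections to $u$ and treat the other families in turn in the same manner. Each time, $1+\|u\|_{2s}^2+\epsilon$ grows at most by a constant factor. The total remainder is at most $c\eta\epsilon$ with $c$ independent of $\eta$. For small $\eta$, we obtain (\ref{e45}).

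2) We start with $u_0$ and $\epsilon_0=\|f-\N(u_0)\|_{W^{-1,s}}$. Repeated application of step 1) gives fields $u_{k+1}=u_k+w_k$, where the residual of $u_k$ has norm at most $2^{-k}\epsilon_0$. The numbers $N_k=1+\|u_k\|_{2s}+\epsilon_0^{1/2}$ satisfy
\[
[w_k]\le c\,2^{-k\beta}N_k^2,\qquad N_{k+1}\le(1+c\,2^{-k\beta/2})\,N_k .
\]
Hence $N_k\le cN_0$, and $u_k$ converges in $W^{1,s}\cap L_{2s}$ to a field $u$ with $[u-u_0]\le cN_0^2$. The functional $f-\N(u)\in W^{-1,s}(\G)^3$ vanishes on all solenoidal test fields. So it is the gradient of a function $p\in L_s(\G)$, and the estimate follows. \hfill$\Box$

\begin{Co}\label{c4}
Let $\G$ be a Lipschitz polyhedron, and let $s_0<3/2$ be the number from Section {\rm2.3}. If $s_0<s<s_0'$, then the Dirichlet problem for {\rm(\ref{NS})} with $g=0$ has a solution in $\Wo^{1,s}(\G)^3\times L_s(\G)$ for every $f\in W^{-1,s}(\G)^3$. If $\G$ is convex, this is true for all $1<s<\infty$.
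\end{Co}

P r o o f. For $s\ge2$, we combine Leray's existence theorem with (b) of Section 1.2. For $3/2\le s<2$, we apply Theorem \ref{t12}.

Let $s<3/2$. Lemma \ref{l11} gives a solenoidal $z_1\in\Wo^{1,s}(\G)^3$ with $-\Delta z_1+z_1\equiv f$. Since $z_1\in W^{-1,2}(\G)^3$, there is a solenoidal $z_2\in\Wo^{1,2}(\G)^3$ with $-\Delta z_2\equiv z_1$. Then $-\Delta(z_1+z_2)\equiv f$. Thus the assumption of Theorem \ref{t4} is satisfied. \hfill$\Box$\\

We conclude with a special case of Theorem \ref{t4}.
\begin{itemize}
\item[] {\em Let $\G$ be a Lipschitz polyhedron, and let $s_0<s<3/2$. Let $f$ be a finite vector measure in $\G$, and let $h\in W^{1/2,2}(\partial\G)^3$ have zero total flux. Then the system {\rm(\ref{NS})} with $g=0$ has a solution in $W^{1,s}(\G)^3\times L_s(\G)$ with $u=h$ on $\partial\G$. No restriction is imposed on the size of the data or on the fluxes through the components of $\partial\G$.}
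\end{itemize}
Indeed, $f\in W^{-1,s}(\G)^3$ because $s'>3$, and $h$ has a solenoidal extension $u_0\in W^{1,2}(\G)^3$. The solutions obtained in this way need not be regular, even for smooth data.

\end{document}
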